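\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\uu}{\underline u}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{To}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defini}[prop]{Definition}

\title[The fractional heat equation with absorption]
{Classification of the nonnegative solutions of the fractional heat equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonnegative solutions of $u_t+(-\Delta)^\alpha u+u^p=0$ in $(0,\infty)\times\R^N$, $0<\alpha<1$, with no assumption at $t=0$. We prove that all of them are increasing limits of solutions with data in $B^{-2\alpha/p}_{p,p}$ if and only if $p>2$ or $p<1+2\alpha/N$. In that case each solution is determined by its initial trace. This settles the nonlocal version of Dynkin's classification problem for all exponents. In the remaining range there are positive solutions that vanish at $t=0$ outside a compact polar set of Hausdorff dimension zero, which is impossible for the Laplacian. For the one-dimensional quadratic equation, data in $H^{-\alpha}$ thus generate all nonnegative solutions exactly when $\alpha>1/2$. We then list these solutions by means of a Beurling--Carleson condition.
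\end{abstract}

\maketitle

{\it Keywords:} Fractional heat equation, Initial trace, Uniqueness, Removable singularities, Besov spaces.

{\it 2020 AMS Classification:} 35K58, 35R11, 35A02, 60J68.

\section{Introduction and main results}

We consider the fractional heat equation with absorption
\begin{equation}\label{eq}
u_t+(-\Delta)^\alpha u+u^p=0,\qquad u=u(t,x)\ge0,\quad t>0,\ x\in\R^N,
\end{equation}
where $N\ge1$, $0<\alpha<1$ and $p>1$. With $S(t)=e^{-t(-\Delta)^\alpha}$, its integral form is
\begin{equation}\label{int}
u(t)=S(t-s)u(s)-\int_s^tS(t-t')u^p(t')\,dt',\qquad 0<s<t.
\end{equation}
We set
$$\beta=\frac1{p-1},\qquad p_c=1+\frac{2\alpha}N,\qquad D=N+2\alpha,\qquad U(t)=\Bigl(\frac\beta t\Bigr)^\beta .$$
The function $U$ is the flat solution, whose initial value is $+\infty$ everywhere.

For $N=1$, $p=2$ and $\alpha>1/2$, Molinet and Tayachi \cite{MT} proved that $H^{-\alpha}$ is the largest Sobolev space in which the Cauchy problem is well-posed. They also showed that this end-point is lost at $\alpha=1/2$. The space $H^{-\alpha}$ consists of the data whose free evolution is square integrable on $(0,1)\times\R$. For general $p$ the same role is played by $B^{-2\alpha/p}_{p,p}$. Many solutions, $U$ among them, have no initial value in any space of distributions. This raises two questions that lie beyond the fixed point theory. Do the solutions with end-point data generate all solutions? Does every solution have an initial trace that determines it?

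For the Laplacian, both answers are positive for every $p>1$. Baras and Pierre \cite{BP} identified the admissible measures, and showed that the removable sets at $t=0$ are those of zero capacity. For $p<p_c$, solutions are classified by a closed set and a measure on its complement \cite{LG,MV2}. For $p\ge p_c$ this rough trace is not sufficient. In the elliptic setting, Dynkin and Kuznetsov \cite{DK} introduced a fine trace and showed that it classifies the so-called $\sigma$-moderate solutions. Whether all solutions are $\sigma$-moderate is known as Dynkin's problem. It was solved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$ and by Marcus \cite{Ma} in general. The parabolic case is due to Gkikas and V\'eron \cite{GV}.

Much less is known for $\alpha<1$. Chen, V\'eron and Wang \cite{CVW} solved \eqref{eq} with measure data for $p<p_c$. They found that an infinite point mass produces a very singular solution if $p>1+2\alpha/D$, and produces $U$ if $p<1+2\alpha/D$. Chen and V\'eron \cite{CV} constructed the rough trace and studied the existence of a solution with a given trace. Hughes \cite{Hu} used superprocesses to decide, for sets satisfying dimension conditions, whether infinite data produce $U$. To our knowledge, no classification of all solutions was available in the presence of nontrivial singular sets. We decide here for which $N$, $\alpha$ and $p$ the classification holds.

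\begin{defini}
A \emph{solution} is a continuous function $u\ge0$ on $(0,\infty)\times\R^N$ that is bounded on $[s,\infty)\times\R^N$ for each $s>0$ and satisfies \eqref{int}. It is \emph{moderate} if $u(t)\le S(t)\mu$ for some measure $\mu\ge0$ with $\int(1+|x|)^{-D}d\mu<\infty$. It is \emph{$\sigma$-moderate} if it is the limit of a nondecreasing sequence of moderate solutions.
\end{defini}

Let $\M$ be the set of compactly supported finite measures $\mu\ge0$ such that
$$\int_0^1\|S(t)\mu\|_p^p\,dt<\infty,$$
that is, $\mu\in B^{-2\alpha/p}_{p,p}$. Each $\mu\in\M$ is the initial value of a moderate solution $u_\mu$, constructed in Section \ref{s2}. A Borel set is \emph{polar} if no $\mu\in\M$ charges it. For a solution $u$ we put $\M(u)=\{\mu\in\M: u_\mu\le u\}$. On the model of \cite{DK}, the \emph{fine trace} of $u$ is the pair
\begin{align*}
\Sg(u)&=\Bigl\{y\in\R^N:\int_0^1S(t)\bigl[u^{p-1}(t)\bigr](y)\,dt=\infty\Bigr\},\\
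\nu_u(E)&=\sup\{\mu(E):\mu\in\M(u)\},\qquad E\subset\R^N\setminus\Sg(u)\ \text{Borel}.
\end{align*}

\begin{To}\label{T1}
Let $N\ge1$, $0<\alpha<1$ and $p>1$. All solutions of \eqref{eq} are $\sigma$-moderate if and only if
\begin{equation}\label{range}
p>2\qquad\text{or}\qquad p<1+\frac{2\alpha}N.
\end{equation}
Under \eqref{range}, every solution $u$ is the nondecreasing limit of a sequence $u_{\mu_n}$ with $\mu_n\in\M$, and it is recovered from its fine trace by
\begin{equation}\label{rep}
u=\sup\{u_\mu:\ \mu\in\M,\ \mu\le\nu_u\text{ on }\R^N\setminus\Sg(u)\}.
\end{equation}
\end{To}

In particular, under \eqref{range}, closed polar sets are removable. Indeed, if $u(t)\to0$ in $L^1_{loc}$ outside such a set, then $\M(u)=\{0\}$ and hence $u=0$. In the complementary range even this fails.

\begin{To}\label{T2}
Let $p_c\le p\le2$. There exist a compact polar set $K$ of Hausdorff dimension zero and a positive solution $u$ such that
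\begin{enumerate}
\item[(i)] $u(t)\to0$ as $t\to0$, uniformly outside each neighborhood of $K$;
\item[(ii)] the only moderate solution below $u$ is $0$.
\end{enumerate}
Moreover, $u$ can be chosen arbitrarily close in $L^1((0,1)\times\R^N)$ to any solution with a continuous compactly supported initial datum.
\end{To}

For $p<p_c$ the trace takes a simpler form. Let $\Sigma$ be closed and let $\nu\ge0$ be a Radon measure on $\R^N\setminus\Sigma$. We say that $u$ has \emph{rough trace} $(\Sigma,\nu)$ if $u(t)\to\nu$ vaguely in $\R^N\setminus\Sigma$ as $t\to0$, and $\limsup_{t\to0}\int_Bu(t)=\infty$ for every open ball $B$ meeting $\Sigma$. We set
$$u_{\Sigma,\nu}=\sup\{u_\mu:\ \mu\in\M,\ \mu\le\nu\text{ on }\R^N\setminus\Sigma\}.$$

\begin{To}\label{T3}
Let $1<p<p_c$.
\begin{enumerate}
\item[(i)] Every solution $u$ has a rough trace $(\Sigma,\nu)$, and $u=u_{\Sigma,\nu}$. Thus two solutions with the same rough trace coincide.
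\item[(ii)] For every pair $(\Sigma,\nu)$, the function $u_{\Sigma,\nu}$ is a solution. It has rough trace $(\Sigma,\nu)$, or else it equals $U$. If $p>2$, the first alternative always holds.
\end{enumerate}
\end{To}

The case $(\Sigma,\nu)=(\{0\},0)$ gives the uniqueness of the very singular solution of \cite{CVW}.

For the equation of \cite{MT}, condition \eqref{range} reads $\alpha>1/2$. So data in $H^{-\alpha}$ generate all nonnegative solutions exactly in the range where \cite{MT} proves well-posedness in that space. In this range we obtain the full list of solutions.

\begin{To}\label{T4}
Let $N=1$, $p=2$ and $1/2<\alpha<1$. For a pair $(\Sigma,\nu)$ define
$$\delta(x)=\sup\{r\in(0,1]:\ B(x,r)\cap\Sigma=\emptyset,\ \nu(B(x,r))\le r^{1-2\alpha}\},$$
with $\delta=0$ on $\Sigma$. The rough trace is a bijection from the solutions other than $1/t$ onto the pairs satisfying
\begin{equation}\label{BC}
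\int_\R\frac{\log(1/\delta(x))}{(1+|x|)^{1+2\alpha}}\,dx<\infty .
\end{equation}
\end{To}

\begin{rem}
If $\Sigma$ is compact and $\nu=0$, then \eqref{BC} says that $\Sigma$ is a Beurling--Carleson set. This means that $|\Sigma|=0$ and $\sum_j|I_j|\log(1/|I_j|)<\infty$, where the $I_j$ are the bounded components of $\R\setminus\Sigma$.
\end{rem}

The exponent $2$ appears for the following reason. Jumps carry mass out of a region at a rate proportional to the mass it contains, and $U$ is integrable at $t=0$ only if $p>2$. For $p\le2$, large data on an arbitrarily small ball can therefore emit any prescribed mass. This is the instantaneous propagation known for stable superprocesses, see \cite{Hu} and its references. Theorem \ref{T2} is proved by iterating it over infinitely many scales.

For $p>2$ we regard $u$ as a solution of a linear equation with potential $u^{p-1}$, as in \cite{Dy,Ma}. We multiply $u$ by the corresponding survival probability and show that the product has a limit point of finite energy as $t\to0$. No capacitary estimate is needed. Lemma \ref{kernel} takes the place of Ancona's boundary Harnack principle, which is used in \cite{Ma}.

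For $p<p_c$ the time integral of $u$ satisfies a sublinear inequality. We treat it by a maximal function argument taken from the theory of sublinear elliptic equations \cite{CaV,QV}. Both cases end with a convexity device of Marcus and V\'eron \cite{MV1}.

Section \ref{s2} reduces the positive part of Theorem \ref{T1} to one inequality, and Section \ref{s3} contains the tail estimates. The inequality is proved in Section \ref{s4} for $p>2$ and in Section \ref{s5} for $p<p_c$. Section \ref{s6} proves Theorem \ref{T2}, and with it the negative part of Theorem \ref{T1}. Section \ref{s7} determines which rough traces occur.

We write $a\lesssim b$ if $a\le Cb$ with $C=C(N,\alpha,p)$, and $a\sim b$ if the reverse inequality also holds. Further dependences are shown by subscripts. The total variation of a measure is $\|\mu\|$, and $L=(-\Delta)^\alpha$.

\section{Moderate solutions}\label{s2}

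The kernel $P_t$ of $S(t)$ satisfies
\begin{equation}\label{P}
P_t(x)\sim\frac t{(t^{1/2\alpha}+|x|)^D},\qquad|\nabla P_t(x)|\lesssim\frac{P_t(x)}{t^{1/2\alpha}+|x|}.
\end{equation}
The first estimate is in \cite{BG}. The second follows from it, since by subordination $\nabla P_t(x)$ is $-2\pi x$ times the kernel in dimension $N+2$. We will often use the consequence
\begin{equation}\label{doub}
P_{t'}(x')\sim_\Lambda P_t(x)\quad\text{if }\ t/\Lambda\le t'\le\Lambda t\ \text{ and }\ |x-x'|\le\Lambda t^{1/2\alpha}.
\end{equation}
We put $\omega=P_1$. Since $2\alpha L\omega=N\omega+x\cdot\nabla\omega$, we have $|L\omega|\lesssim\omega$.

For bounded $f\ge0$, let $\Phi_tf$ be the solution with initial value $f$. By a supersolution (subsolution) we mean a nonnegative function, bounded away from $t=0$, that solves \eqref{eq} with a nonnegative (nonpositive) right-hand side, also bounded away from $t=0$. The difference of a subsolution $v$ and a supersolution $w$ satisfies a linear inequality with a nonnegative potential, so
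\begin{equation}\label{comp}
(v-w)_+(t)\le S(t-s)(v-w)_+(s).
\end{equation}
Hence $\Phi_t$ is order preserving, subadditive and contractive in $L^1$, and every solution satisfies $u\le U$. By standard regularity theory \cite{FR}, solutions are classical for $t>0$ and form a compact set for locally uniform convergence. We also have
\begin{equation}\label{duh}
0\le S(t)f-\Phi_tf\le\int_0^tS(t-t')\bigl(S(t')f\bigr)^p\,dt'.
\end{equation}

Given a solution $u$, put $V=u^{p-1}$, so that $0\le V\le\beta/t$. Let $T(t,s)$ be the propagator of $\partial_t+L+V$ and let $\Gamma$ be its kernel. Then
\begin{equation}\label{G}
u(t)=T(t,s)u(s),\qquad(s/t)^\beta P_{t-s}(x-y)\le\Gamma(t,x;s,y)\le P_{t-s}(x-y).
\end{equation}
In particular a nonzero solution is positive everywhere.

For $\mu\in\M$, the functions $\Phi_{t-s}S(s)\mu$ decrease as $s\downarrow0$. Their limit is the solution $u_\mu$. It is monotone in $\mu$, and \eqref{duh} holds with $\mu$ and $u_\mu(t)$ in place of $f$ and $\Phi_tf$. Therefore
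\begin{equation}\label{init}
\|S(t)\mu-u_\mu(t)\|_1\to0\quad\text{as }t\to0.
\end{equation}
From \eqref{comp} and \eqref{init} we get, for every supersolution $w$,
\begin{equation}\label{crit}
u_\mu\le w\iff\liminf_{t\to0}\|(S(t)\mu-w(t))_+\|_1=0,
\end{equation}
and in that case the lower limit is a limit.

\begin{lem}\label{basic}
Let $u$ be a solution.
\begin{enumerate}
\item[(i)] If $\mu,\mu'\in\M(u)$, then $\M(u)$ contains every nonnegative measure below $\mu\vee\mu'$. Moreover, $\M(u)$ is closed in $\M$ for the total variation norm.
\item[(ii)] Let $s_n\to0$, and let $0\le f_n\le u(s_n)$ be bounded in $L^1$ and converge vaguely to a compactly supported measure $\mu$. If
\begin{equation}\label{equi}
\lim_{t\to0}\limsup_{n\to\infty}\int_0^t\|S(t')f_n\|_p^p\,dt'=0,
\end{equation}
then $\mu\in\M(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $S(t)(\mu\vee\mu')-\max(S(t)\mu,S(t)\mu')$ is nonnegative. Its integral is $\frac12(\|\mu-\mu'\|-\|S(t)(\mu-\mu')\|_1)$, which tends to $0$ with $t$ by lower semicontinuity of the total variation. Both assertions now follow from \eqref{crit}.

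(ii) We have $S(t)f_n\to S(t)\mu$ pointwise, so $\mu\in\M$ by Fatou's lemma. Since $u(t+s_n)\ge\Phi_tf_n$, \eqref{duh} gives
$$\|(S(t)f_n-u(t+s_n))_+\|_1\le\int_0^t\|S(t')f_n\|_p^p\,dt'.$$
Let $n\to\infty$, then $t\to0$, and use \eqref{crit}.
\end{proof}

We define
$$\uu=\sup\{u_\mu:\mu\in\M(u)\}.$$
This is the supremum of an upward directed family of continuous functions. It is therefore the limit of a nondecreasing sequence $u_{\mu_n}$. So $\uu$ is a $\sigma$-moderate solution, and $\uu\le u$.

\begin{prop}\label{reduc}
If $u\le C_0\uu$ for some constant $C_0\ge1$, then $u=\uu$.
\end{prop}

\begin{proof}
Let $\varepsilon=1/(2C_0)$ and, as in \cite{MV1}, let $w=\uu-\varepsilon(u-\uu)$. Then $w\ge\uu/2\ge\varepsilon u$. By convexity $(1+\varepsilon)\uu^p\le w^p+\varepsilon u^p$, so $w$ is a supersolution. It suffices to show that $u_\mu\le w$ for each $\mu\in\M(u)$. Indeed this gives $\uu\le w$, which means $u\le\uu$.

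Put $h(t)=\varepsilon^{-1}S(t)\mu$. Along some sequence $s_n\to0$, the functions $f_n=\min(u,h)(s_n)$ converge narrowly to a measure $\mu'\le\varepsilon^{-1}\mu$. Since $S(t)f_n\le h(t+s_n)$, Lemma \ref{basic}(ii) gives $\mu'\in\M(u)$. Hence $u_{\mu'}\le\min(\uu,h)$, and
\begin{equation}\label{same}
\|(\min(u,h)-\min(\uu,h))(s_n)\|_1\le\|f_n\|_1-\|u_{\mu'}(s_n)\|_1\to0 .
\end{equation}
Where $u\ge h$ we have $w\ge S(t)\mu$. It follows that, everywhere,
$$(S(t)\mu-w)_+\le(S(t)\mu-\uu)_++\varepsilon\bigl(\min(u,h)-\min(\uu,h)\bigr).$$
At $t=s_n$ the right-hand side tends to $0$ in $L^1$, by \eqref{crit} and \eqref{same}. Thus $u_\mu\le w$ by \eqref{crit}.
\end{proof}

The next statement is the analogue of a result of \cite{DK}.

\begin{prop}\label{fine}
For every solution $u$,
$$\M(u)=\{\mu\in\M:\mu\le\nu_u\text{ on }\R^N\setminus\Sg(u)\}.$$
\end{prop}

\begin{proof}
One inclusion holds by definition. For the other, Lemma \ref{basic}(i) allows us to treat separately the restrictions of $\mu$ to $\Sg(u)$ and to its complement.

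Suppose first that $\mu\in\M$ is carried by $\Sg(u)$. The difference $u_\mu-u$ solves a linear equation whose potential is at least $V$. Hence $(u_\mu-u)(t)\le T(t,s)S(s)\mu$. As $s\downarrow0$, $T(t,s)P_s(\cdot-y)$ decreases to a solution $q^y$ of $q_t+Lq+Vq=0$ with $0\le q^y(t)\le P_t(\cdot-y)$. By dominated convergence, it is enough to show that $q^y=0$ for $y\in\Sg(u)$.

If $q^y\ne0$, then $\|q^y(t)\|_1\ge\|q^y(1)\|_1=:a>0$ for $t\le1$. By the upper bound on $q^y$, a mass at least $a/2$ lies in $B(y,\Lambda t^{1/2\alpha})$, where $\Lambda=\Lambda(a)$. Then \eqref{G} and \eqref{doub} give
$$q^y(t)\ge2^{-\beta}S(t/2)q^y(t/2)\gtrsim_aP_t(\cdot-y).$$
Since $\int_0^1\!\int Vq^y\le1$, we conclude that $y\notin\Sg(u)$.

Suppose now that $\mu$ is carried by $\R^N\setminus\Sg(u)$ and that $\mu\le\nu_u$. Note that $\nu_u$ is a measure, because $\M(u)$ is directed. The set $\R^N\setminus\Sg(u)$ is the increasing union of the sets
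$$E_j=\Bigl\{|y|\le j:\int_0^{1/j}S(t)V(t)(y)\,dt\le\frac12\Bigr\}.$$
Let $\mu'\in\M(u)$ be carried by $E_j$. Since $u_{\mu'}^p\le V\,S(t)\mu'$, we have $\|u_{\mu'}(1/j)\|_1\ge\|\mu'\|/2$. The mass of $S(1/j)\mu'$ outside a ball $B$, depending only on $j$, is at most $\|\mu'\|/4$. Thus $\|\mu'\|\le4|B|U(1/j)$, which shows that $\nu_u(E_j)<\infty$.

Choose $\mu_n\in\M(u)$ with $\mu_n(E_j)\to\nu_u(E_j)$. Then $\mu_n\wedge\mu|_{E_j}\to\mu|_{E_j}$ in total variation. So $\mu|_{E_j}\in\M(u)$, and we let $j\to\infty$.
\end{proof}

The maps $u\mapsto\lambda^\beta u(\lambda t,x_0+\lambda^{1/2\alpha}x)$ preserve the set of solutions and commute with $u\mapsto\uu$. By the two propositions, the positive part of Theorem \ref{T1} therefore reduces to proving that, under \eqref{range},
\begin{equation}\label{goal}
u(1,0)\lesssim\uu(1,0)\qquad\text{for every solution }u.
\end{equation}

\section{Tail estimates}\label{s3}

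The first two lemmas involve tails that are integrated in time. For linear nonlocal equations, estimates of this kind are due to Kassmann and Weidner \cite{KW}. We prove directly the versions we need. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$.

\begin{lem}\label{tail}
Let $w\ge0$ be bounded and continuous on $[s,t]\times\R^N$, with $w_t+Lw\le0$ in the sense of distributions. If $t-s\le R^{2\alpha}$, then
$$w(t,x)\le\int\chi\Bigl(\frac{y-x}R\Bigr)P_{t-s}(x-y)w(s,y)\,dy+C\int_s^t\!\!\int\frac{w(t',y)\,dy\,dt'}{(R+|x-y|)^D}.$$
\end{lem}

\begin{proof}
We may take $R=1$ and $x=0$. We test the inequality with $\chi(y)P_{t-t'}(y)$. It then suffices to show that, for $0<r\le1$,
$$E(y):=\chi LP_r-L(\chi P_r)=c_{N,\alpha}\,\mathrm{p.v.}\!\int\frac{\chi(y')-\chi(y)}{|y-y'|^D}P_r(y')\,dy'\lesssim(1+|y|)^{-D}.$$
If $|y|\le1/4$, then $E(y)\le0$. If $|y|\ge2$, the bound follows from $\int P_r=1$.

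Let $1/4<|y|<2$. The region $|y'-y|\ge1/8$ contributes at most a constant. In the region $|y'-y|<1/8$, both $P_r$ and $\nabla P_r$ are bounded uniformly in $r$, by \eqref{P}. There
$$(\chi(y')-\chi(y))P_r(y')=P_r(y)\nabla\chi(y)\cdot(y'-y)+O(|y'-y|^2),$$
and the first term has zero principal value.
\end{proof}

For a solution $u$ we set
$$\Theta_u(t,x)=\int_0^t\!\!\int\frac{u(s,y)\,dy\,ds}{(t^{1/2\alpha}+|x-y|)^D},\qquad I(u)=\int_0^1\!\!\int\omega u\,dy\,ds\sim\Theta_u(1,0).$$

\begin{lem}\label{har}
Every solution satisfies
\begin{equation}\label{H}
u(t,x)\sim\min\bigl(t^{-\beta},\Theta_u(t,x)\bigr).
\end{equation}
If $I(u)=\infty$, then $u=U$.
\end{lem}

\begin{proof}
By scaling we take $(t,x)=(1,0)$. We have $u(1,0)\le U(1)$, and $u(1,0)\lesssim\int\omega u(s)$ for $s\le1/2$. This gives the upper bound.

For the lower bound, put $v=1-e^{-u}$, $Y(t)=\int\omega v(t)$ and $Z(t)=\int\omega u(t)$. Then
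$$v_t+Lv=-u^pe^{-u}+c_{N,\alpha}\int\frac{v(x)-v(y)+e^{-u(x)}(u(y)-u(x))}{|x-y|^D}\,dy .$$
The numerator is nonnegative by concavity. We may therefore bound the kernel from below by $c\,\omega(x)\omega(y)$. Since $v\ge ue^{-u}$, the numerator is also at least $e^{-u(x)}u(y)-v(y)$. We multiply by $\omega$, integrate, and use $u^pe^{-u}\lesssim v$ and $|L\omega|\lesssim\omega$. This yields
$$Y'+CY\ge c\,Z\int\omega^2e^{-u}\,dx,\qquad\text{where}\quad\int\omega^2e^{-u}\,dx\ge\|\omega\|_2^2-\|\omega\|_\infty Y.$$
In particular $e^{Ct}Y$ is nondecreasing. If $Y(1)$ is below a small constant, then $Y$ is small on $(0,1]$, and integration gives $Y(1)\gtrsim\int_0^1Z=I(u)$. In all cases, then, $Y(1)\gtrsim\min(1,I(u))$. By \eqref{doub} and \eqref{G},
$$Y(1)\le S(1)u(1)(0)\le S(3/2)u(1/2)(0)\lesssim S(1/2)u(1/2)(0)\lesssim u(1,0).$$
This proves \eqref{H}.

If $I(u)=\infty$, then $\Theta_u\equiv\infty$ and so $u\ge ct^{-\beta}$. Hence $u(t+s)\ge\Phi_t(cs^{-\beta})$, which tends to $U(t)$ as $s\to0$.
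\end{proof}

The next lemma is the only point in the proof of \eqref{goal} where the condition $p>2$ is used. Let $M(t;s,y)=\int\Gamma(t,x;s,y)\,dx$.

\begin{lem}\label{kernel}
If $p>2$ and $t\ge2s$, then $\Gamma(t,x;s,y)\lesssim M(t;s,y)P_t(x-y)$.
\end{lem}

\begin{proof}
Write $M(t)=M(t;s,y)$. By \eqref{G}, $M(t')\le(t/t')^\beta M(t)$ for $s<t'\le t$. If $|x-y|\le2t^{1/2\alpha}$, the claim follows from $\Gamma(t,x;s,y)\le\|P_{t/4}\|_\infty M(3t/4)$.

Otherwise, apply Lemma \ref{tail} to $\Gamma(\cdot,\cdot;s,y)$ on $[s',t]$ with $R=|x-y|/2$, and let $s'\downarrow s$. The first term tends to $0$ by \eqref{G} and \eqref{P}. Since $\beta<1$, we obtain
$$\Gamma(t,x;s,y)\lesssim R^{-D}\int_s^tM(t')\,dt'\le\frac{t\,M(t)}{(1-\beta)R^D}\lesssim M(t)P_t(x-y).$$
\end{proof}

\section{Classification for $p>2$}\label{s4}

We prove \eqref{goal} for a nonzero solution $u$. For $0<s<1$ set
$$b(s,y)=\Gamma(1,0;s,y),\qquad k(s,y)=\frac{b(s,y)}{P_{1-s}(y)},\qquad m=ku .$$
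By \eqref{G},
\begin{equation}\label{mass}
0\le m\le u,\qquad\int P_{1-s}(y)\,m(s,y)\,dy=u(1,0).
\end{equation}
The required measure will be a limit point of $m(s)$ as $s\to0$, after a cut-off.

\begin{lem}\label{energy}
We have $\displaystyle\int_0^1\!\!\int P_{1-s}\,m^p\,dy\,ds\le\beta\,u(1,0)$.
\end{lem}

\begin{proof}
Let $\Gamma_p$ be the kernel associated with the potential $pV$. By the Feynman--Kac formula, $k(s,y)$ is the expectation of $\exp(-\int_s^1V(t,X_t)\,dt)$, where $X$ is the stable bridge from $(s,y)$ to $(1,0)$. Jensen's inequality gives
$$P_{1-s}(y)\,k(s,y)^p\le\Gamma_p(1,0;s,y).$$
On the other hand $u_t+Lu+pVu=(p-1)u^p$. By Duhamel's formula,
$$(p-1)\int_0^1\!\!\int\Gamma_p(1,0;s,y)\,u^p(s,y)\,dy\,ds\le u(1,0).$$
The two inequalities prove the lemma.
\end{proof}

\begin{lem}\label{dom}
If $0<2s\le t\le1/4$, then $S(t)m(s)\lesssim S(t)m(t)$.
\end{lem}

\begin{proof}
By \eqref{G} and the Chapman--Kolmogorov identity, $b(t)\sim S(t)b(2t)$. Together with \eqref{doub}, this implies
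$$S(t)b(t)\lesssim b(t),\qquad b(t,x)\sim_\Lambda b(t,y)\quad\text{if }|x-y|\le\Lambda t^{1/2\alpha}.$$
Lemma \ref{kernel} then gives
$$b(s,y)=\int b(t,x)\Gamma(t,x;s,y)\,dx\lesssim M(t;s,y)\,b(t,y).$$
The same lemma provides $\Lambda=\Lambda(N,\alpha,p)$ such that the ball $B_y=B(y,\Lambda t^{1/2\alpha})$ carries at least half of the mass of $\Gamma(t,\cdot;s,y)$. Hence
$$b(s,y)\lesssim\int_{B_y}b(t,x)\Gamma(t,x;s,y)\,dx.$$
For $x\in B_y$ and any $\xi$ we have $P_{1-t}(x)\sim P_{1-s}(y)$ and $P_t(\xi-x)\sim P_t(\xi-y)$. Therefore
$$P_t(\xi-y)\,k(s,y)\lesssim\int P_t(\xi-x)\,k(t,x)\,\Gamma(t,x;s,y)\,dx .$$
We multiply by $u(s,y)$, integrate in $y$, and use $T(t,s)u(s)=u(t)$.
\end{proof}

Let $H(t)=CS(t)m(t)$, where $C$ is the constant of Lemma \ref{dom}. Jensen's inequality, the bound $S(t)\omega\lesssim\omega$ and Lemma \ref{energy} give
\begin{equation}\label{Hp}
\int_0^{1/4}\!\!\int\omega H^p\lesssim\int_0^{1/4}\!\!\int\omega m^p\lesssim u(1,0).
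\end{equation}
In particular there is a sequence $s_n\to0$, $s_n\le1/8$, with $s_n\int\omega\,m(s_n)^p\to0$. By Lemma \ref{dom},
$$\int_{|y|>R}\omega\,m(s_n)\lesssim\int_{|y|>R-1}\omega\,S(1/4)m(s_n)\le\int_{|y|>R-1}\omega\,H(1/4).$$
Since $H(1/4)$ is bounded, this tends to $0$ as $R\to\infty$, uniformly in $n$. In view of \eqref{mass}, we can fix $R\ge1$ such that $f_n=\mathbf 1_{B(0,R)}m(s_n)$ satisfies
$$\tfrac12u(1,0)\le\int P_{1-s_n}f_n\le u(1,0).$$
Thus $(f_n)$ is bounded in $L^1$. A subsequence converges narrowly to a compactly supported measure $\mu$, and
$$S(1)\mu(0)\ge\tfrac12u(1,0),\qquad S(t)\mu\le H(t)\quad\text{for }t\le1/4.$$

We check \eqref{equi}. The times $t'\le2s_n$ contribute at most $2s_n\|f_n\|_p^p$, which tends to $0$. For $2s_n\le t'\le1/4$, we have $S(t')f_n\le H(t')$ in $B(0,2R)$, and $S(t')f_n\lesssim\|f_n\|_1|x|^{-D}$ outside that ball. By \eqref{Hp}, these bounds give a majorant in $L^p((0,1/4)\times\R^N)$ that does not depend on $n$. So \eqref{equi} holds, and $\mu\in\M(u)$.

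By Jensen's inequality, $t\mapsto S(1-t)[(S(t)\mu)^p](0)$ is nonincreasing. Its integral over $(0,1)$ is thus at most four times its integral over $(0,1/4)$. By \eqref{Hp}, this is at most $C_1u(1,0)$ with $C_1=C_1(N,\alpha,p)$. For $0<\theta\le1$, \eqref{duh} now gives
$$\uu(1,0)\ge u_{\theta\mu}(1,0)\ge\Bigl(\frac\theta2-C_1\theta^p\Bigr)u(1,0).$$
Taking $\theta$ small proves \eqref{goal} for $p>2$.

\section{Classification for $1<p<p_c$}\label{s5}

In this range, every finite measure $\mu\ge0$ satisfies
$$\int_0^t\|S(t')\mu\|_p^p\,dt'\lesssim\|\mu\|^p\,t^{1-N(p-1)/2\alpha},$$
and the exponent of $t$ is positive. So $\M$ contains all compactly supported finite measures $\mu\ge0$, and \eqref{equi} is automatic.

\subsection{The rough trace}
Let $u$ be a solution. Let $\Sigma$ be the closed set of points $y$ such that $\limsup_{t\to0}\int_{B(y,r)}u(t)=\infty$ for all $r>0$. Put $d(x)=\dist(x,\Sigma)$, with $d=\infty$ if $\Sigma$ is empty.

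Let $y\in\Sigma$ and $a>0$. We can find $s_n\to0$ and $0\le f_n\le u(s_n)$ of mass $a$, supported in $B(y,1/n)$. By Lemma \ref{basic}(ii), $a\delta_y\in\M(u)$. The solution $\sup_au_{a\delta_0}$ is positive, continuous and invariant under scaling. Consequently
\begin{equation}\label{vss}
\uu(t,x)\gtrsim_\Lambda t^{-\beta}\qquad\text{if }d(x)\le\Lambda t^{1/2\alpha}.
\end{equation}

Outside $\Sigma$, $u(t)$ is locally bounded in $L^1$ as $t\to0$. Let $\nu$ be any vague limit point there. For $\zeta\in C_c(\R^N\setminus\Sigma)$ with $0\le\zeta\le1$, Lemma \ref{basic}(ii) gives $\zeta\nu\in\M(u)$. By \eqref{init}, every limit point of $\uu(t)$ or of $u(t)$ is then at least $\nu$. Since $\nu$ was an arbitrary limit point of $u(t)$, both families converge to $\nu$. So $u$ has rough trace $(\Sigma,\nu)$, and
\begin{equation}\label{zero}
w(t):=u(t)-\uu(t)\to0\quad\text{in }L^1_{loc}(\R^N\setminus\Sigma).
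\end{equation}

We also have $\uu=u_{\Sigma,\nu}$. Indeed, each $\mu\in\M(u)$ satisfies $\mu\le\nu$ off $\Sigma$. Conversely, suppose that $\mu\in\M$ and $\mu\le\nu$ off $\Sigma$. By \eqref{vss}, $\Sigma\subset\Sg(u)$, so $\mu|_\Sigma\in\M(u)$ by Proposition \ref{fine}. The rest of $\mu$ is a limit in total variation of measures $\zeta\mu\le\zeta\nu$. Lemma \ref{basic}(i) gives $\mu\in\M(u)$.

Theorem \ref{T3}(i) will therefore also follow from \eqref{goal}.

\subsection{Proof of \eqref{goal}}
If $I(u)=\infty$, then $u=U$ and $\Sigma=\R^N$, so \eqref{vss} gives the result. Assume that $I(u)<\infty$. By Lemma \ref{har} it suffices to prove
\begin{equation}\label{II}
I(u)\lesssim I(\uu).
\end{equation}
Let $R\ge1$ be a constant to be fixed, and put
$$\rho(x)=\min(d(x)/2,R),\qquad\psi(x)=(R+|x|)^{-D},$$
$$\tau(x)=\int_0^1u(t,x)\,dt,\qquad\pi=\psi\tau\,dx,\qquad A(t,x)=\int_0^t\!\!\int\frac{u(s,y)\,dy\,ds}{(\rho(x)+|x-y|)^D}.$$
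Underlined letters denote the same objects for $\uu$, with the same $\rho$ and $\psi$. The measure $\pi$ is finite. Since $w_t+Lw\le0$, Lemma \ref{tail} and \eqref{zero} give
\begin{equation}\label{wA}
w(t,x)\lesssim A(t,x)\qquad\text{for }0<t\le\min(1,\rho(x)^{2\alpha}).
\end{equation}

\emph{Step 1: points far from $\Sigma$.} On $\{\rho=R\}$, \eqref{wA} gives $\tau\le\underline\tau+C\,\psi*\tau$. By \eqref{P}, $\psi\sim R^{-2\alpha}P_{R^{2\alpha}}$, and hence $\psi*\psi\lesssim R^{-2\alpha}\psi$. We can thus fix $R=R(N,\alpha,p)$ so large that
\begin{equation}\label{far}
\pi(\{\rho=R\})\le\|\underline\pi\|+\tfrac12\|\pi\|.
\end{equation}
From now on $\|\pi\|\sim I(u)$ and $\|\underline\pi\|\sim I(\uu)$. If $\Sigma$ is empty, \eqref{II} is proved. Otherwise $\uu>0$, and \eqref{vss} gives $\tau\lesssim\underline\tau$ on $\Sigma$. It remains to treat the set $F=\{0<\rho<R\}$.

\emph{Step 2: a sublinear inequality.} For $x\in F$ let $\lambda(x)=A(1,x)/\underline A(1,x)\ge1$. We claim that
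\begin{equation}\label{sub}
\tau(x)\lesssim\lambda(x)^{1/p}\,\underline\tau(x).
\end{equation}
Let $\theta_0=\min(\rho(x)^{2\alpha},1/2)$. Let $\theta$ be the first time $t\in(0,\theta_0]$ at which $\underline A(t,x)=t^{-\beta}$, and put $\theta=\theta_0$ if there is no such time. Then
\begin{equation}\label{sat}
\uu(t,x)\gtrsim t^{-\beta}\qquad\text{for }\theta\le t\le1 .
\end{equation}
For $t\ge\theta_0$ this is \eqref{vss}. For $\theta\le t<\theta_0$ it follows from Lemma \ref{har}, because $\Theta_{\uu}(t,x)\ge\underline A(t,x)\ge\theta^{-\beta}\ge t^{-\beta}$.

Put $J=\int_\theta^1t^{-\beta}dt$. By \eqref{sat}, $\theta^{1-\beta}\lesssim J\lesssim\underline\tau(x)$. Since $\uu\le U$ and $\theta\le\rho(x)^{2\alpha}$,
$$\underline A(1,x)\le\theta^{-\beta}+C\rho(x)^{-2\alpha}J\lesssim J/\theta .$$
For $t\le\theta$, we combine \eqref{wA} with $w\le U$ and $\beta(1-1/p)=1/p$ to get
$$w(t,x)\lesssim\min(t^{-\beta},\lambda J/\theta)\le t^{-1/p}(\lambda J/\theta)^{1/p}.$$
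Therefore
$$\int_0^\theta w\,dt\lesssim\lambda^{1/p}J^{1/p}\theta^{1-2/p}=\lambda^{1/p}J^{1/p}\bigl(\theta^{1-\beta}\bigr)^{1-1/p}\lesssim\lambda^{1/p}J .$$
As $\int_\theta^1w\,dt\lesssim J$, this proves \eqref{sub}.

\emph{Step 3: a weak type bound for $\lambda$.} For $x\in F$ we write
$$A(1,x)=\int\Bigl(\frac{R+|y|}{\rho(x)+|x-y|}\Bigr)^D\,d\pi(y).$$
In the ball $|y-x|\le(R+|x|)/2$ we have $R+|y|\sim R+|x|$. There the integrand is comparable to a decreasing function of $|y-x|$. By the layer cake formula, this ball contributes at most $C\,\mathsf M(x)\underline A(1,x)$, where
$$\mathsf M(x)=\sup_{r>0}\frac{\pi(\overline B(x,r))}{\underline\pi(\overline B(x,r))}.$$
Outside the ball the integrand is at most $3^D$. For $|y|\ge|x|$ it is at least $2^{-D}$, so that $\underline A(1,x)\gtrsim Q(x):=\underline\pi(\{|y|\ge|x|\})$. Altogether,
$$\lambda\lesssim\mathsf M+\|\pi\|/Q\qquad\text{on }F.$$

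The Besicovitch covering theorem gives $\underline\pi(\{\mathsf M>a\})\lesssim\|\pi\|/a$ for all $a>0$, see \cite[Theorem 2.19]{Mat}. The definition of $Q$ gives $\underline\pi(\{Q<a\})\le a$. Hence
$$\underline\pi(F\cap\{\lambda>a\})\lesssim\min\bigl(\|\underline\pi\|,\|\pi\|/a\bigr).$$
We integrate this against $a^{1/p-1}da$ and use \eqref{sub} to obtain
$$\pi(F)\lesssim\int_F\lambda^{1/p}\,d\underline\pi\lesssim\|\pi\|^{1/p}\|\underline\pi\|^{1-1/p}.$$
Together with Step 1, this yields
$$\|\pi\|\lesssim\|\underline\pi\|+\|\pi\|^{1/p}\|\underline\pi\|^{1-1/p}.$$
Since $\|\pi\|$ is finite, \eqref{II} follows. The positive part of Theorem \ref{T1} and Theorem \ref{T3}(i) are proved.

\section{Failure of the classification for $p_c\le p\le2$}\label{s6}

\subsection{Replacing a datum by data on small balls}
The point of the next lemma is that the centers are chosen before the radius.

\begin{lem}\label{repl}
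Let $1<p\le2$ and $\eta>0$, and let $f\in C_c(\R^N)$ be nonnegative and nonzero. There is a finite set $F\subset\{f>0\}$ with the following property. For every small $r>0$ there is a nonnegative nonzero $g\in C_c(F+B(0,r))$ such that
$$\int_0^1\|\Phi_tg-\Phi_tf\|_1\,dt\le\eta .$$
\end{lem}

\begin{proof}
\emph{Step 1: a small ball can emit any mass.} Let $g_0\in C_c$ be nonnegative and nonzero, and let $\phi_t$ be the flow of $y'=-y^p$. By Jensen's inequality, $S(t)[\phi_t(\lambda g_0)]$ is a subsolution. So the solution $v(t)=\lim_{\lambda\to\infty}\Phi_t(\lambda g_0)$ satisfies
$$v(t)\ge U(t)\,S(t)\mathbf 1_{\{g_0>0\}}.$$
Since $\beta\ge1$, we get $I(v)=\infty$, and $v=U$ by Lemma \ref{har}. For fixed $t>0$, the continuous function $\lambda\mapsto\|\Phi_t(\lambda g_0)\|_1$ therefore takes every positive value.

\emph{Step 2: one source.} We use three parameters, to be chosen in this order: a large $\Lambda\ge4$, a small $t_2>0$ and a small $\ell>0$. Put
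$$t_1=(\ell/\Lambda)^{2\alpha},\qquad F=\{x_i\}=\ell\mathbb Z^N\cap\{f>0\},\qquad a_i=\ell^Nf(x_i).$$
Let $r\le\ell/4$. By Step 1 there is $0\le g_i\in C_c(B(x_i,r))$ such that $v_i(t)=\Phi_tg_i$ satisfies $\|v_i(t_1)\|_1=a_i$. All the estimates below are uniform in $r$.

By \eqref{G}, $\|v_i(t_1/2)\|_1\le2^\beta a_i$. Hence
\begin{equation}\label{sup}
\|v_i(t_1)\|_\infty\lesssim a_it_1^{-N/2\alpha}\le\Lambda^N\|f\|_\infty .
\end{equation}
For small $\ell$ this is much smaller than $t_1^{-\beta}$. Lemma \ref{har} then forces $\Theta_{v_i}(t_1,\cdot)\lesssim v_i(t_1)$. Integration in $x$ gives
\begin{equation}\label{cost}
\int_0^{t_1}\|v_i(t)\|_1\,dt\lesssim t_1a_i .
\end{equation}
Let $B_i=B(x_i,\ell/2)$. For $x\notin B_i$, Lemma \ref{tail} with $R=|x-x_i|/2$ and \eqref{cost} give $v_i(t_1,x)\lesssim t_1a_i|x-x_i|^{-D}$. Thus
\begin{equation}\label{out}
\int_{\R^N\setminus B_i}v_i(t_1)\lesssim\Lambda^{-2\alpha}a_i .
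\end{equation}

\emph{Step 3: superposition.} Let $g=\sum g_i$ and $G=\sum\mathbf 1_{B_i}v_i(t_1)$. We have $\max_iv_i\le\Phi_tg\le\sum_iv_i$, and the balls $B_i$ are disjoint. So \eqref{sup} and \eqref{out} give
$$\|\Phi_{t_1}g-G\|_1\lesssim_f\Lambda^{-2\alpha},\qquad\|G\|_\infty\lesssim_f\Lambda^N,\qquad\|G\|_1\lesssim_f1 .$$
The mass of $G$ in $B_i$ is $a_i(1+O(\Lambda^{-2\alpha}))$, and $y\mapsto P_{t_2}(\cdot-y)$ is uniformly continuous with values in $L^1$. Hence
$$\|S(t_2)(G-f)\|_1\le C_f\Lambda^{-2\alpha}+o(1)\qquad\text{as }\ell\to0.$$
We apply \eqref{duh} to $G$ and to $f$, and use $\|\Phi_{t_1}f-f\|_1=o(1)$ and the $L^1$ contraction. For all $t\ge t_1+t_2$ we obtain
$$\|\Phi_tg-\Phi_tf\|_1\le C_f\bigl(\Lambda^{-2\alpha}+t_2\Lambda^{N(p-1)}\bigr)+o(1).$$
By \eqref{cost} and $\|\Phi_{t_1}g\|_1\le\sum a_i$, the interval $(0,t_1+t_2)$ contributes at most $C_f(t_1+t_2)$ to the integral in the statement. It remains to choose $\Lambda$, then $t_2$, then $\ell$.
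\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We first record that finite sets have zero capacity. For a finite set $F$ and $\varepsilon>0$, there is $\zeta\in C_c^\infty((-1,1)\times\R^N)$ such that
\begin{equation}\label{cap}
0\le\zeta\le1,\qquad\zeta=1\text{ near }\{0\}\times F,\qquad\|L\zeta-\zeta_t\|_{L^{p'}(\R^{1+N})}\le\varepsilon .
\end{equation}
Indeed, let $\zeta^0$ be a cut-off function equal to $1$ near the origin, and let $\zeta^r(t,x)=\zeta^0(t/r^{2\alpha},x/r)$. Then
$$\|L\zeta^r-\zeta^r_t\|_{p'}^{p'}=Cr^{N-2\alpha\beta},$$
which stays bounded as $r\to0$ because $p\ge p_c$. So $L\zeta^r-\zeta_t^r$ tends weakly to $0$ in $L^{p'}$. By Mazur's lemma, convex combinations tend strongly to $0$. Adding translates with disjoint supports gives \eqref{cap}.

Let $f_0\in C_c$ be nonnegative and nonzero, and let $0<\eta<\int_0^1\|\Phi_tf_0\|_1dt$. Given $f_{n-1}$, Lemma \ref{repl} with tolerance $2^{-n}\eta$ provides a finite set $F_n$. Let $\zeta_n$ satisfy \eqref{cap} for $F_n$ and $\varepsilon=1/n$. Choose $r_n$ small enough for the lemma, and so small that $K_n=F_n+\overline B(0,r_n)$ satisfies
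$$K_n\subset\{f_{n-1}>0\},\qquad\zeta_n=1\text{ near }\{0\}\times K_n,\qquad\#F_n\cdot r_n^{1/n}\le1/n .$$
Let $f_n$ be the function $g$ given by the lemma for $r=r_n$.

The nonempty compact sets $K_n$ decrease to a set $K$ of Hausdorff dimension zero. The solutions $\Phi_tf_n$ form a Cauchy sequence in $L^1((0,1)\times\R^N)$. A subsequence converges locally uniformly to a solution $u$, and
$$\int_0^1\|u(t)-\Phi_tf_0\|_1\,dt\le\eta.$$
Thus $u$ is nonzero, hence positive, and the approximation statement holds. We apply Lemma \ref{tail} to $\Phi_tf_n$ with $s=0$ and $R=\dist(x,K_n)$, and pass to the limit. This gives
\begin{equation}\label{van}
u(t,x)\lesssim\dist(x,K)^{-D}\int_0^t\|u(s)\|_1\,ds\qquad\text{for }t<\min\bigl(1,\dist(x,K)^{2\alpha}\bigr),
\end{equation}
which proves (i).

Next, let $v$ be any solution with the following properties: $\|v(s)\|_1$ is bounded as $s\to0$, and $v(s)\to0$ in $L^1$ outside each neighborhood of $K$. We claim that $v=0$. Integrating \eqref{int} in $x$ shows that $v\in L^p((0,1)\times\R^N)$. Moreover,
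$$\frac d{dt}\int v(1-\zeta_n)=\int v\,(L\zeta_n-\partial_t\zeta_n)-\int v^p(1-\zeta_n).$$
We integrate over $(s,1)$ and let $s\to0$. The result is
$$\|v(1)\|_1\le n^{-1}\|v\|_{L^p((0,1)\times\R^N)}$$
for every $n$, which proves the claim.

A moderate solution $v\le u$ has bounded mass near $K$, and it is controlled by \eqref{van} away from $K$. The claim applies to it, and (ii) follows. The claim also applies to $u_\mu$ for every $\mu\in\M$ carried by $K$. So $K$ is polar. This proves Theorem \ref{T2} and completes the proof of Theorem \ref{T1}.

\section{Further remarks}\label{s7}

\subsection{Existence with a given rough trace}
We prove Theorem \ref{T3}(ii). The measures in the definition of $u=u_{\Sigma,\nu}$ form a directed family. So $u$ is a solution, and it is the nondecreasing limit of a sequence $u_{\mu_n}$ from this family. If $I(u)=\infty$, then $u=U$ by Lemma \ref{har}. This cannot occur for $p>2$, since then $I(U)<\infty$.

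Assume that $I(u)<\infty$, and let $0\le\zeta\in C_c^\infty(\R^N\setminus\Sigma)$. Since $|L\zeta|\lesssim_\zeta\omega$, testing the equation for $u_{\mu_n}$ and letting $n\to\infty$ gives
$$\int\zeta u(t)\le\int\zeta\,d\nu+C_\zeta\int_0^t\!\!\int\omega u .$$
Hence $\limsup_{t\to0}\int\zeta u(t)\le\int\zeta\,d\nu$. Now $u\ge u_\mu$ when $\mu$ is the restriction of $\nu$ to a compact subset of $\R^N\setminus\Sigma$, and also when $\mu=a\delta_y$ with $y\in\Sigma$ and $a>0$. By \eqref{init}, the first choice gives the reverse inequality, and the second gives the required behavior on $\Sigma$. So $u$ has rough trace $(\Sigma,\nu)$.

\subsection{The one-dimensional quadratic equation}
We prove Theorem \ref{T4}. Here $U=1/t$ and $I(U)=\infty$. By Theorem \ref{T3} and Lemma \ref{har}, it suffices to show that $I(u_{\Sigma,\nu})<\infty$ if and only if \eqref{BC} holds.

Let $\delta(x)<r\le1$ and $t=r^{2\alpha}$. For any $\theta\in(0,1)$, the family defining $u_{\Sigma,\nu}$ contains a measure $\mu$ of mass $\theta r^{1-2\alpha}$ carried by $B(x,r)$. By \eqref{duh},
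$$u_\mu(t,x)\ge S(t)\mu(x)\Bigl(1-\int_0^t\|S(t')\mu\|_\infty dt'\Bigr)\ge(1-C\theta)\,S(t)\mu(x).$$
Since $S(t)\mu(x)\gtrsim\theta/t$, a small fixed $\theta$ gives $u_{\Sigma,\nu}(t,x)\gtrsim1/t$. Hence
$$\int_0^1u_{\Sigma,\nu}(t,x)\,dt\gtrsim\log(1/\delta(x)),$$
and \eqref{BC} is necessary.

Conversely, assume \eqref{BC}, and let $v=u_\mu$ with $\mu$ in the defining family. Then $I(v)\lesssim\|\mu\|<\infty$. For almost every $x$ we have $\delta=\delta(x)>0$ and $\mu(B(x,\delta))\le\delta^{1-2\alpha}$. For $t\le\delta^{2\alpha}$, Lemma \ref{tail} with $R=\delta$ and $s\to0$ gives
$$v(t,x)\lesssim t^{-1/2\alpha}\delta^{1-2\alpha}+b,\qquad b:=\delta^{-D}(1+|x|)^DI(v).$$
The first term has bounded integral over $(0,\delta^{2\alpha})$, because $\alpha>1/2$. We also have $v\le1/t$ and $\int_0^1\min(1/t,b)\,dt\le1+\log(1+b)$. Therefore
$$\int_0^1v(t,x)\,dt\lesssim1+\log(1/\delta(x))+\log(1+|x|)+\log(1+I(v)).$$
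Integrating against $\omega$, we find $I(v)\le C_{\Sigma,\nu}+C\log(1+I(v))$. So $I(v)$ is bounded independently of $\mu$, and $I(u_{\Sigma,\nu})<\infty$ by monotone convergence.

\subsection{Open questions}
Three points are not settled here. For $p_c\le p\le2$, we do not know which additional datum at $t=0$ would distinguish the solutions of Theorem \ref{T2}. For $p<\min(2,p_c)$, we have no explicit analogue of \eqref{BC} that decides the alternative in Theorem \ref{T3}(ii). For $p>2$ and $p\ge p_c$, the fine trace determines the solution, but we have not described which pairs are fine traces.

\end{document}
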